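\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bfPsi}{\boldsymbol{\Psi}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Orb}{\operatorname{Orb}}
\newcommand{\TFF}{\operatorname{TFF}}
\newcommand{\Fro}{\mathrm{Fro}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\begin{frontmatter}
\title{A short proof of the Naimark-spatial classification of tight fusion frames}
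\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tight fusion frame (TFF) is a finite sequence of subspaces, here of equal dimension, whose orthogonal projections sum to a multiple of the identity.
Naimark and spatial complements turn one TFF into others, usually infinitely many.
Fickus, Mayo and Watson proved that every TFF arises in this way from one whose parameters are either trivial or minimal, that these parameters are unique, and that the sign of a quadratic form tells which alternative occurs.
Their proof analyzes the orbits of the parameters in five separate cases.
We give one short argument that covers them all.
It rests on a single observation: two subspaces of more than half the ambient dimension share a unit vector.
This implies that no TFF has two smaller complements, and the classification follows by descent.
The same vector yields the restriction on which of these TFFs can be equi-isoclinic.
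\end{abstract}

\begin{keyword}
tight fusion frame \sep Naimark complement \sep spatial complement \sep equichordal \sep equi-isoclinic
\MSC[2020] 42C15
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $D$, $N$ and $R$ be positive integers with $N\geq2$, and let $\bbF\in\set{\bbR,\bbC}$.
Consider $R$-dimensional subspaces $\set{\calU_n}_{n=1}^N$ of a Hilbert space $\calH$ of dimension $D$ over $\bbF$, with orthogonal projections $\set{\bfP_n}_{n=1}^N$.
They form a \textit{tight fusion frame}, or $\TFF(D,N,R)$, if these projections sum to a multiple of the identity.
Taking traces identifies the multiple:
\begin{equation}
\label{eq.tight}
\sum_{n=1}^N\bfP_n=\tfrac{NR}{D}\bfI.
\end{equation}
A TFF is \textit{equichordal} if $\Tr(\bfP_m\bfP_n)$ has the same value for all $m\neq n$.
It is \textit{equi-isoclinic} if there is a single $\lambda$ with $\bfP_m\bfP_n\bfP_m=\lambda\bfP_m$ for all $m\neq n$, in which case it is equichordal with $\Tr(\bfP_m\bfP_n)=\lambda R$.
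TFFs of these two types are optimal packings in the Grassmannian for the chordal distance~\cite{ConwayHS96} and the spectral distance~\cite{DhillonHST08}, respectively.
A TFF is \textit{real} if all of its projections have real matrices in some orthonormal basis.

Every TFF satisfies $R\leq D\leq NR$.
It has a \textit{Naimark complement} when $D<NR$ and a \textit{spatial complement} when $R<D$~\cite{CalderbankCHKP09,CasazzaFMWZ11}.
These are TFFs with respective parameters
\begin{equation*}
\nu(D,N,R):=(NR-D,N,R),
\qquad
\sigma(D,N,R):=(D,N,D-R).
\end{equation*}
Repeated complements can change the parameters of a known TFF beyond recognition.
In order to decide when an equichordal TFF is new, Fickus, Mayo and Watson~\cite{FickusMW21} found a normal form for its parameters.
Call a triple $(D,N,R)$ of positive integers \textit{trivial} if $D\in\set{R,NR}$, and \textit{minimal} if
\begin{equation}
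\label{eq.minimal}
2R\leq D\quad\text{and}\quad 2D\leq NR.
\end{equation}
Their main result~\cite[Theorem~3.6]{FickusMW21} states that complements connect any TFF to exactly one trivial or minimal triple.
That triple is trivial precisely when
\begin{equation}
\label{eq.invariant}
f(D,N,R):=D(NR-D)-NR^2=NR(D-R)-D^2
\end{equation}
is negative.
(The first of these expressions shows that $\nu$ preserves $f$, and the second that $\sigma$ does.)
Moreover, the parameters of an equi-isoclinic TFF are either that triple or its image under $\nu$.

The proof in~\cite{FickusMW21}, which is the only earlier one we know of, assembles four theorems that describe the orbits of $\nu$ and $\sigma$.
The cases $N=2$ and $N=3$ are settled by computing spectra, with eigenvalue interlacing used in the latter.
For $N\geq4$, the case $f=0$ uses the irrationality of $\sqrt{N(N-4)}$ for $N>4$, while the cases $f<0$ and $f>0$ each have their own monotonicity analysis of a doubly infinite sequence.
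In this paper we show that none of this is needed.
We observe that at most one of the two complements of a TFF is smaller than it.
There is thus only one way to descend from any TFF, and so complementary TFFs descend to the same parameters.
This argument is the same for every $N$ and every sign of $f$.

The ingredients have precedents.
Kruglyak, Rabanovich and Samo\u{\i}lenko~\cite{KruglyakRS02} iterated the two complements, there called hyperbolic and linear reflections, to determine which scalar operators are sums of $N$ projections.
Casazza, Fickus, Mixon, Wang and Zhou~\cite{CasazzaFMWZ11} used descent by complements to decide when a $\TFF(D,N,R)$ exists.
The inequality in Lemma~\ref{lem.shared} below is the equal-rank case of one of Bownik, Luoto and Richmond~\cite[Section~3]{BownikLR15}, who in the same section also bound a frame constant by intersecting subspaces.
The other assertion of that lemma is noted in~\cite[Section~2]{FickusMW21}.
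Deducing a unique normal form from a unique decreasing move is familiar from the castling transforms of Sato and Kimura~\cite{SatoK77}; see~\cite[Lemma~2.13]{OttavianiR20}.
Our contribution is to notice that this inequality makes the decreasing move unique, and that it can therefore replace the entire case analysis.
We prove everything that we use.

Section~2 recalls the standard construction of the two complements.
Section~3 contains the proof of the classification; see Theorem~\ref{thm.main}.
In Section~4, on which that proof does not depend, we also recover the finer descriptions of the orbits given in~\cite{FickusMW21}.

\section{Preliminaries}

We identify TFFs that differ by a unitary transformation.
Given a $\TFF(D,N,R)$, choose isometries $\bfPhi_n:\bbF^R\rightarrow\calH$ with $\bfPhi_n^{}\bfPhi_n^*=\bfP_n$, and let $\bfPhi:=[\,\bfPhi_1\ \dotsb\ \bfPhi_N\,]$.
Then
\begin{equation}
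\label{eq.cross Gram}
\Tr(\bfP_m\bfP_n)=\norm{\bfPhi_m^*\bfPhi_n^{}}_\Fro^2,
\qquad
\bfP_m\bfP_n\bfP_m=\lambda\bfP_m
\ \Longleftrightarrow\
(\bfPhi_m^*\bfPhi_n^{})(\bfPhi_m^*\bfPhi_n^{})^*=\lambda\bfI.
\end{equation}
By~\eqref{eq.tight}, $\bfPhi\bfPhi^*=\frac{NR}{D}\bfI$, and so $\frac{D}{NR}\bfPhi^*\bfPhi$ is an $NR\times NR$ projection of rank $D$.
In particular, $R\leq D\leq NR$.
If $D=R$ then every $\bfP_n$ is $\bfI$.
If $D=NR$ then $\bfPhi$ is unitary, and the subspaces are spanned by disjoint parts of an orthonormal basis.
Thus a TFF with trivial parameters is real and equi-isoclinic, with $\lambda=1$ or $\lambda=0$.
These descriptions also provide a TFF for every trivial triple.

When $R<D$, the spatial complement is $\set{\calU_n^\perp}_{n=1}^N$.
Its projections $\bfI-\bfP_n$ sum to a multiple of $\bfI$, making it a $\TFF(D,N,D-R)$.
This operation is its own inverse and preserves realness.
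It preserves equichordality because $\Tr[(\bfI-\bfP_m)(\bfI-\bfP_n)]=D-2R+\Tr(\bfP_m\bfP_n)$.

When $D<NR$, the projection $\bfI-\frac{D}{NR}\bfPhi^*\bfPhi$ has rank $NR-D$.
Scaling an orthonormal basis for its range gives an $(NR-D)\times NR$ matrix $\bfPsi=[\,\bfPsi_1\ \dotsb\ \bfPsi_N\,]$ with $\bfPsi\bfPsi^*=\frac{NR}{NR-D}\bfI$ and
\begin{equation}
\label{eq.Naimark}
D\,\bfPhi^*\bfPhi+(NR-D)\,\bfPsi^*\bfPsi=NR\,\bfI.
\end{equation}
The $R\times R$ blocks of~\eqref{eq.Naimark} state that $\bfPsi_n^*\bfPsi_n^{}=\bfI$, and that $\bfPsi_m^*\bfPsi_n^{}=-\frac{D}{NR-D}\bfPhi_m^*\bfPhi_n^{}$ for $m\neq n$.
The projections $\bfPsi_n^{}\bfPsi_n^*$ therefore define a $\TFF(NR-D,N,R)$, the Naimark complement.
It is well defined: $\bfPhi$ determines $\bfPsi$ up to a unitary on the left, and if each $\bfPhi_n$ is replaced by $\bfPhi_n\bfU_n$ with $\bfU_n$ unitary then each $\bfPsi_n$ may be replaced by $\bfPsi_n\bfU_n$.
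This operation is its own inverse, by the symmetry of~\eqref{eq.Naimark}.
It preserves equichordality and equi-isoclinicity by~\eqref{eq.cross Gram}, and it preserves realness since $\bfPsi$ can be taken to be real when $\bfPhi$ is.

\section{Naimark-spatial descent of tight fusion frames}

We measure the size of a $\TFF(D,N,R)$ by $D+R$.
Each complement alters at most one of $D$ and $R$, and so a complement of equal size has equal parameters.
A $\TFF(D,N,R)$ has a smaller spatial complement if and only if $0<D-R<R$, and a smaller Naimark complement if and only if $0<NR-D<D$.
These two conditions can be rewritten as
\begin{equation}
\label{eq.smaller}
R<D<2R,
\qquad\qquad
D<NR<2D,
\end{equation}
respectively.
For example, passing repeatedly to a smaller complement of a $\TFF(18,5,5)$ gives
\begin{equation*}
(18,5,5)
\xrightarrow{\ \nu\ }(7,5,5)
\xrightarrow{\ \sigma\ }(7,5,2)
\xrightarrow{\ \nu\ }(3,5,2)
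\xrightarrow{\ \sigma\ }(3,5,1)
\xrightarrow{\ \nu\ }(2,5,1),
\end{equation*}
which ends at a minimal triple.
No step here involved a choice.
The following lemma shows that this is always so, since the first condition in~\eqref{eq.smaller} excludes the second.

\begin{lemma}
\label{lem.shared}
A $\TFF(D,N,R)$ with $R<D<2R$ satisfies $NR\geq 2D$ and is not equi-isoclinic.
\end{lemma}

\begin{proof}
Since $2R>D$, there is a unit vector $\bfx\in\calU_1\cap\calU_2$.
By~\eqref{eq.tight}, $\frac{NR}{D}=\sum_{n=1}^N\norm{\bfP_n\bfx}^2\geq2$.
If the TFF were equi-isoclinic, applying $\bfP_1\bfP_2\bfP_1=\lambda\bfP_1$ to $\bfx$ would give $\lambda=1$, and so $\norm{\bfP_m-\bfP_n}_\Fro^2=2R-2\lambda R=0$ for all $m\neq n$.
But $N$ copies of a proper subspace cannot satisfy~\eqref{eq.tight}.
\end{proof}

This is all that we need for the classification:

\begin{theorem}[Fickus, Mayo and Watson~\cite{FickusMW21}]
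\label{thm.main}
Every $\TFF(D,N,R)$ arises, through a finite alternating sequence of Naimark and spatial complements, from a $\TFF(D_0,N,R_0)$ whose parameters are trivial or minimal.
For any such $\TFF(D_0,N,R_0)$:
\begin{enumerate}
\item
The triple $(D_0,N,R_0)$ is uniquely determined by $(D,N,R)$.
\item
If $f(D,N,R)<0$ then this triple is trivial and the $\TFF(D_0,N,R_0)$ is equi-isoclinic.
If $f(D,N,R)\geq0$ then this triple is minimal.
\item
If the $\TFF(D,N,R)$ is equi-isoclinic then $R=R_0$ and $D\in\set{D_0,NR_0-D_0}$.
\item
If either of these two TFFs is real, or is equichordal, then so is the other.
\end{enumerate}
\end{theorem}

\begin{proof}
A TFF has no smaller complement if and only if its parameters are trivial or minimal.
Indeed, if $D\in\set{R,NR}$ then both conditions in~\eqref{eq.smaller} fail since $N\geq2$, while if $R<D<NR$ then the failure of both is exactly~\eqref{eq.minimal}.
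Starting from the given TFF, pass to a smaller complement for as long as there is one.
This \textit{descent} ends because $D+R$ is a positive integer.
Its steps alternate, because repeating a complement undoes it.
Reversing the descent proves the first claim.

For (a), Lemma~\ref{lem.shared} shows that at most one of the conditions~\eqref{eq.smaller} holds at each step.
The final triple of the descent is thus a function $\rho(D,N,R)$ of the initial one.
If two TFFs are complements, then either they have the same parameters, or the descent from the larger begins by passing to the smaller.
Either way, they have the same value of $\rho$.
So if any sequence of complements joins our TFF to one with trivial or minimal parameters $(D_0,N,R_0)$, then
\begin{equation*}
\rho(D,N,R)=\rho(D_0,N,R_0)=(D_0,N,R_0).
\end{equation*}

For (b), we have $f(D,N,R)=f(D_0,N,R_0)$ by invariance.
If $(D_0,N,R_0)$ is trivial then this value is $-R_0^2$ or $-NR_0^2$, and the $\TFF(D_0,N,R_0)$ is equi-isoclinic by Section~2.
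If it is minimal then
\begin{equation}
\label{eq.sign}
2f(D_0,N,R_0)=D_0(NR_0-2D_0)+NR_0(D_0-2R_0)\geq0.
\end{equation}

For (c), the descent never takes a spatial step from an equi-isoclinic TFF, by Lemma~\ref{lem.shared}, and a Naimark step preserves equi-isoclinicity.
Since the steps alternate, the descent from an equi-isoclinic TFF is either empty or a single Naimark step.

Finally, (d) holds because both complements are involutions that preserve these two properties.
\end{proof}

If one also admits $N=1$, then~\eqref{eq.tight} forces $D=R$.
Such a TFF has trivial parameters, has $f=-R^2$ and has no complements, so the theorem remains true.

\section{The orbits of the parameters}

In~\cite{FickusMW21}, Theorem~\ref{thm.main} is deduced from descriptions of the orbits of $\nu$ and $\sigma$, namely Theorems~3.2--3.5 there.
These descriptions are of independent interest, and we now show that they too follow quickly from descent.
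The identity
\begin{equation}
\label{eq.square}
4f(D,N,R)=(N-4)D^2-N(D-2R)^2
\end{equation}
shows that, on positive triples, $f<0$ when $N<4$ and $f\leq0$ when $N=4$.
Note also that every TFF with $f<0$ is real and equichordal, by parts (b) and (d) of Theorem~\ref{thm.main}.

\subsection{Two or three subspaces}

\begin{corollary}
A $\TFF(D,2,R)$ exists if and only if $\frac DR\in\set{1,2}$, and a $\TFF(D,3,R)$ exists if and only if $\frac DR\in\set{1,\frac32,2,3}$.
All of these TFFs are real and equichordal, and they are equi-isoclinic except when $\frac DR=\frac32$.
\end{corollary}

\begin{proof}
Here $f<0$, so we need only list what complements produce from trivial TFFs.
For $N=2$, the one available complement fixes each of $(R_0,2,R_0)$ and $(2R_0,2,R_0)$.
For $N=3$, the Naimark complement takes $(R_0,3,R_0)$ to $(2R_0,3,R_0)$, which $\sigma$ fixes, and the spatial complement takes $(3R_0,3,R_0)$ to $(3R_0,3,2R_0)$, which $\nu$ fixes.
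Any $\TFF(2R_0,3,R_0)$ is equi-isoclinic because its Naimark complement is, while no $\TFF(3R_0,3,2R_0)$ is, by Lemma~\ref{lem.shared}.
\end{proof}

\subsection{Four or more subspaces}

Let $\Orb(D,N,R)$ denote the orbit of $(D,N,R)$ under the group generated by $\nu$ and $\sigma$, and let $\Orb^+(D,N,R)$ consist of its triples with positive entries.
The next result does not assume that a $\TFF(D,N,R)$ exists.

\begin{theorem}
Let $D$, $R$ and $N\geq4$ be positive integers, and write $f$, $\Orb$ and $\Orb^+$ for their values at $(D,N,R)$.
Then $\Orb^+$ has a member $(D_0,N,R_0)$ that is entrywise at most every other.
From a TFF with parameters in $\Orb^+$, complements produce TFFs with precisely the parameters in $\Orb^+$.
Moreover:
\begin{enumerate}
\item
If $f=0$ then $N=4$, $D=2R$ and $\Orb$ is a single point.
Otherwise $\Orb^+$ is infinite.
\item
If $f>0$ then $N>4$, $\Orb=\Orb^+$, and $(D_0,N,R_0)$ is the unique minimal triple in $\Orb$.
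\item
If $f<0$ then $\Orb\neq\Orb^+$, no member of $\Orb^+$ is minimal, and only $(D_0,N,R_0)$ can be trivial.
TFFs exist for all members of $\Orb^+$ if it is trivial, and for none if it is not.
\end{enumerate}
\end{theorem}

\begin{proof}
We first check that any two members of $\Orb^+$ are joined by steps $\nu$ and $\sigma$ within $\Orb^+$.
Define $\set{x_k}_{k\in\bbZ}$ by $x_0=\sqrt{N}R$, $x_1=D$ and $x_{k-1}+x_{k+1}=\sqrt{N}x_k$.
To each pair of adjacent indices, $j$ odd and $k$ even, assign the triple $(x_j,N,x_k/\sqrt{N})$.
Shifting the pair by one place applies $\nu$ if it retains $k$ and $\sigma$ if it retains $j$, so these triples make up $\Orb$.
If $x_k\leq0$ and $x_k\leq x_{k-1}$ then $x_{k+1}\leq2x_k-x_{k-1}\leq x_k$.
By induction, once the sequence passes from a positive term to a nonpositive one, it stays nonpositive.
Its positive terms are thus consecutive, as needed.
The claim about complements follows, since a TFF has a given complement exactly when the corresponding triple is positive.

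Since $N\geq4$, having $D'<2R'$ implies $2D'<NR'$.
The conditions~\eqref{eq.smaller} are therefore mutually exclusive for all positive triples $(D',N,R')$, and the proof of Theorem~\ref{thm.main}(a) applies to the triples themselves.
All members of $\Orb^+$ thus descend to the same triple $(D_0,N,R_0)$, which is entrywise least.
No descent is possible from a trivial or minimal triple, so no other member is of either kind.
As both conditions~\eqref{eq.smaller} fail at $(D_0,N,R_0)$, it is minimal or has $D_0\leq R_0$ or $D_0\geq NR_0$.

Suppose $f\geq0$.
By~\eqref{eq.invariant}, every $(D',N,R')\in\Orb^+$ has $R'<D'<NR'$.
Hence $(D_0,N,R_0)$ is minimal and $\Orb^+$ is closed under $\nu$ and $\sigma$.
Together with~\eqref{eq.square}, this gives (b).
If $f=0$ then~\eqref{eq.sign} forces $NR_0=2D_0=4R_0$, so $N=4$ and both involutions fix $(D_0,N,R_0)=(2R_0,4,R_0)$.
To finish (a), suppose that $\Orb^+$ is finite, with $f$ of any sign.
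Neither involution enlarges a member $(D',N,R')$ of greatest size, so $NR'\leq2D'\leq4R'$.
This forces $N=4$ and $D'=2R'$, and so $f=0$.

Finally, suppose $f<0$.
By~\eqref{eq.sign}, $(D_0,N,R_0)$ is not minimal, so $D_0\leq R_0$ or $D_0\geq NR_0$.
Its image under $\sigma$ or $\nu$ thus lies outside $\Orb^+$.
Since a $\TFF(D_0,N,R_0)$ must have $R_0\leq D_0\leq NR_0$, one exists exactly when this triple is trivial.
This gives (c).
\end{proof}

\end{document}
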